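# A short proof of the Li–Schul traveling salesman inequality in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Schul proved that the Carleson integral of the fourth power of the β-numbers of a curve in the Heisenberg group is bounded by a constant times its length. We give a short, self-contained proof. A nearly optimal network of small sets yields one inequality between flatness at two consecutive scales, and summing this inequality proves the theorem. The argument needs no parametrization, dyadic cubes, filtrations of arcs or martingale.

## 1. Introduction

Let $\mathbb H$ be the Heisenberg group with its Carnot–Carathéodory metric $d_{cc}$. For $\Gamma\subset\mathbb H$ and a closed ball $B=B_{cc}(x,r)$, put
$$
\beta_\Gamma(B)=\inf_L\ \sup_{y\in\Gamma\cap B}\frac{d_{cc}(y,L)}{2r}.
$$
Here $L$ ranges over horizontal lines, $2r$ is the diameter of $B$, and $\sup\varnothing=0$.

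**Theorem 1** (Li–Schul [LS, Theorem 1]). *There is an absolute constant $C$ such that every compact connected set $\Gamma\subset\mathbb H$, and in particular every rectifiable curve, satisfies*
$$
\int_{\mathbb H}\int_0^\infty\beta_\Gamma(B_{cc}(x,r))^4\,\frac{dr}{r^4}\,d\mathcal H^4(x)\le C\,\mathcal H^1(\Gamma).
$$

### Previous work

The Euclidean inequality, with exponent 2, is due to Jones [Jo] in the plane, Okikiolu [Ok] in $\mathbb R^n$, and Schul [Sc] in Hilbert space. In $\mathbb H$, sufficient conditions for a set to lie on a rectifiable curve were given by Ferrari, Franchi and Pajot [FFP] and improved in [LS2]. Juillet [Ju] showed that Theorem 1 fails with $\beta^2$ in place of $\beta^4$. As noted in [LS], his construction rules out every exponent below 4.

The proof in [LS] has three main parts:

1. a four-point curvature inequality, proved by a long case analysis;
2. a construction of cubes and filtrations of a parametrization, used to sum over the "non-flat" balls;
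3. a geometric martingale, used to sum over the "flat" balls.

Chousionis, Li and Zimmerman [CLZ] extended the theorem to Carnot groups, with exponent 4 in step two. Li [Li] obtained the sharp two-sided theorem in all Carnot groups using larger, *stratified* β-numbers. For the inequality considered here, both papers prove new curvature inequalities and then follow the earlier scheme. Chen, Fässler and Zambanini [CFZ] recently gave an independent proof for the special case of intrinsic Lipschitz graphs, based on Dorronsoro's theorem.

### What is new

The contribution of this paper is the proof.

- Parts 2 and 3 are both replaced by two elementary lemmas on finite connected families of sets (Section 3) and one inequality between consecutive scales (Section 5).
- Part 1 is replaced by a three-point estimate, read off from an identity between complex numbers (Lemma 5).

We use no traveling salesman theorem, Euclidean or otherwise, and no square function estimate. The only outside facts about $\mathbb H$ that we need are that $d_{cc}$ is bi-Lipschitz equivalent to the Korányi metric and that $\mathcal H^4$ is a multiple of Lebesgue measure. The proof also gives Li's stronger stratified inequality in $\mathbb H$ (Theorem 2).

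Several ideas are borrowed. Measuring flatness by Euclidean distance after rescaling comes from [Li]. Identity (1) underlies the standard proof of Cygan's triangle inequality [Cy]. Telescoping excess length, and the fact that a second strand in a ball costs extra length, appear in [Ok, Sc, LS]. Our function $F$ is a hybrid of the Hausdorff premeasure and the value of the maximum distance problem. For planar estimates of the latter, which use Jones's theorem, see [AGN].

## 2. Notation and a stronger statement

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ for an absolute constant $C$. Identify $\mathbb H$ with $\mathbb C\times\mathbb R$, with product and dilations
$$
(w,t)(w',t')=(w+w',\ t+t'+2\operatorname{Im}\bar ww'),\qquad D_s(w,t)=(sw,s^2t).
$$
In the coordinates of [LS], $w=x+\mathrm iy$ and $t=4z$. The horizontal lines are the sets $\{g\cdot(sv,0):s\in\mathbb R\}$ with $g\in\mathbb H$ and $|v|=1$.

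Put $\zeta(w,t)=|w|^2+\mathrm it$ and $\|g\|=|\zeta(g)|^{1/2}$. For $g=(w,t)$ and $g'=(w',t')$,
$$
\zeta(gg')=\zeta(g)+\zeta(g')+2\bar ww'. \tag{1}
$$
Since $|w|\le\|g\|$, this gives $\|gg'\|\le\|g\|+\|g'\|$. Thus $d(g,h)=\|g^{-1}h\|$ is a left-invariant metric, the Korányi metric, and $D_s$ scales it by $s$.

From now on, closed balls $B(x,r)$, diameters and Hausdorff measures refer to $d$. The symbols $|g-h|$ and $\operatorname{dist}_E$ refer to the Euclidean metric of $\mathbb C\times\mathbb R=\mathbb R^3$. We record three elementary facts.

**(F1)** Left translations and dilations are affine maps that permute the horizontal lines. In particular, horizontal lines are straight lines. In the Euclidean metric, translation by $g^{\pm1}$ is $(1+2\|g\|)$-Lipschitz and $D_s$ is $\max(s,s^2)$-Lipschitz. Translating $g$ to $0$ shows that on any fixed bounded set
$$
|g-h|\lesssim d(g,h)\lesssim|g-h|^{1/2}.
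$$

**(F2)** $\mathcal H^4(B(x,r))$ is a constant multiple of $r^4$. Hence there is an absolute integer $M$ such that a ball of radius $7r$ contains at most $M$ points with mutual distances greater than $r/2$.

**(F3)** If $\Gamma$ is compact and connected, $x\in\Gamma$ and $r\le\frac12\operatorname{diam}\Gamma$, then $\mathcal H^1(\Gamma\cap B(x,r))\ge r$. Indeed, the 1-Lipschitz function $d(x,\cdot)$ maps this set onto $[0,r]$.

Fix a compact connected set $\Gamma$. We may assume that it has more than one point and that $\mathcal H^1(\Gamma)<\infty$. Define
$$
\alpha(x,r)=\inf_{L\text{ horizontal}}\ \sup_{y\in\Gamma\cap B(x,r)}\operatorname{dist}_E\big(D_{1/r}(x^{-1}y),L\big).
$$
A line through $0$ shows that $\alpha^2\le2$. By compactness, the infimum is attained, and both $\alpha$ and $\beta_\Gamma$ are upper semicontinuous in $(x,r)$, hence measurable. The number $\alpha$ is unchanged if $\Gamma$ and the ball are translated or dilated together. Up to constants, it is the square of the stratified β-number of [Li].

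**Theorem 2.**
$$
\int_{\mathbb H}\int_0^\infty\alpha(x,r)^2\,\frac{dr}{r^4}\,d\mathcal H^4(x)\lesssim\mathcal H^1(\Gamma).
$$

*Theorem 2 implies Theorem 1.* Take an optimal line for $\alpha(x,r)$. Apply (F1) to each rescaled point and its Euclidean nearest point on that line, and undo the rescaling. This gives a horizontal line $L$ with $d(y,L)\lesssim r\,\alpha(x,r)^{1/2}$ for all $y\in\Gamma\cap B(x,r)$. If $A^{-1}d\le d_{cc}\le Ad$, it follows that
$$
\beta_\Gamma(B_{cc}(x,r))^4\lesssim\alpha(x,Ar)^2.
$$
The Hausdorff measures of the two metrics are comparable, so a change of variable in $r$ gives Theorem 1. ∎

## 3. Networks

This section uses only that $\Gamma$ is a compact connected metric space.

Call a finite family of nonempty sets *connected* if its intersection graph is connected. The *cost* of a finite family $\mathcal U$ is $\ell(\mathcal U)=\sum_{U\in\mathcal U}\operatorname{diam}U$.

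An *$s$-network* is a finite connected family $\mathcal U$ of nonempty compact subsets of $\Gamma$ such that

- every member has diameter at most $s$, and
- every point of $\Gamma$ is within distance $s$ of $\bigcup\mathcal U$.

Let $F(s)$ be the infimum of the costs of $s$-networks. Then
$$
F\text{ is nonincreasing},\qquad 0\le F\le\mathcal H^1(\Gamma). \tag{2}
$$
Monotonicity holds because an $s$-network is an $s'$-network for $s'\ge s$. For the upper bound, cover $\Gamma$ by nonempty relatively open sets of diameter at most $s$ whose diameters sum to at most $\mathcal H^1(\Gamma)+\varepsilon$. Pass to a finite subcover and take closures. The resulting family is connected because $\Gamma$ is.

For the rest of this section, fix $0<r\le\frac1{10}\operatorname{diam}\Gamma$, a number $0<\delta\le r/10$, and a $\delta$-network $\mathcal U$. For $\mathcal C\subset\mathcal U$, let
$$
\partial\mathcal C=\Big(\bigcup\mathcal C\Big)\cap\bigcup(\mathcal U\setminus\mathcal C)
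$$
be the compact set where $\mathcal C$ is attached to the rest of the network.

For $x\in\Gamma$, let $\mathcal U_x$ consist of the members of $\mathcal U$ that meet $B(x,3r)$. This family is nonempty, and its members lie in $B(x,3r+\delta)$. Also $\mathcal U_x\ne\mathcal U$, since otherwise $\operatorname{diam}\Gamma\le6r+4\delta$. As $\mathcal U$ is connected, $\partial\mathcal C\neq\varnothing$ for every nonempty $\mathcal C\subset\mathcal U_x$.

Define the *excess* at $x$ to be
$$
e(x)=\max_{\varnothing\ne\mathcal C\subset\mathcal U_x}\big(\ell(\mathcal C)-\operatorname{diam}\partial\mathcal C\big).
$$
This is the most one can save by replacing a subfamily $\mathcal C$ near $x$ by the single set $\partial\mathcal C$. Taking $\mathcal C$ with one member shows that $e(x)\ge0$.

**Lemma 3** (savings add up). *If the points of $Y\subset\Gamma$ have mutual distances greater than $7r$, then*
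$$
\sum_{x\in Y}e(x)\le\ell(\mathcal U)-F(7r).
$$

*Proof.* For each $x\in Y$ choose $\mathcal C_x$ attaining $e(x)$. The sets $\bigcup\mathcal C_x$ are pairwise disjoint and have diameter at most $6r+2\delta$. Replace each subfamily $\mathcal C_x$ by the single set $\partial\mathcal C_x$.

If $V\in\mathcal U\setminus\mathcal C_x$ meets a member of $\mathcal C_x$, then $V$ belongs to no other $\mathcal C_{x'}$. So $V$ is retained, and it meets $\partial\mathcal C_x$. Hence the new family is connected.

Every point of $\Gamma$ is within $\delta+(6r+2\delta)\le7r$ of the union of the new family. It is therefore a $7r$-network, and its cost is at most $\ell(\mathcal U)-\sum_{x\in Y}e(x)$. ∎

**Lemma 4** (small excess gives one almost geodesic chain). *Suppose that $e=e(x)\le\delta$. Then there are points $p=p_0,p_1,\dots,p_m=q$ in $\Gamma$ such that*

*(a) $p,q\in B(x,3r+\delta)\setminus B(x,3r)$;*

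*(b) $d(p_{i-1},p_i)\le\delta$ for all $i$, and $\sum_i d(p_{i-1},p_i)\le d(p,q)+e$;*

*(c) every point of $\Gamma\cap B(x,r)$ is within $3\delta$ of some $p_i$.*

*Proof.* Let $\mathcal C$ be any connected component of the family $\mathcal U_x$. A member of $\mathcal U\setminus\mathcal C$ that meets $\bigcup\mathcal C$ cannot belong to $\mathcal U_x$. Hence $\partial\mathcal C$ misses $B(x,3r)$. Choose $p,q\in\partial\mathcal C$ with $d(p,q)=\operatorname{diam}\partial\mathcal C$. They satisfy (a).

Since $\mathcal C$ is connected, there are distinct $U_1,\dots,U_m\in\mathcal C$, with $m\ge1$, and points $p=p_0,\dots,p_m=q$ such that $p_{i-1},p_i\in U_i$. Then
$$
d(p,q)\le\sum_i d(p_{i-1},p_i)\le\sum_i\operatorname{diam}U_i\le\ell(\mathcal C)\le d(p,q)+e. \tag{3}
$$
This gives (b). It also shows that the diameters of the remaining members of $\mathcal C$ sum to at most $e\le\delta$. By connectedness, every point of $\bigcup\mathcal C$ is within $\delta$ of some $U_i$. Therefore
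$$
\text{every point of }\textstyle\bigcup\mathcal C\text{ is within }2\delta\text{ of some }p_i. \tag{4}
$$

Call the component $\mathcal C$ *central* if $\bigcup\mathcal C$ meets $B(x,r+\delta)$. In that case (4) puts some $p_i$ in $B(x,r+3\delta)$, so (3) and (a) give
$$
\ell(\mathcal C)\ge d(p,p_i)+d(p_i,q)\ge4r-6\delta.
$$
If there were two central components, we would have
$$
e\ge\ell(\mathcal U_x)-\operatorname{diam}\partial\mathcal U_x\ge(8r-12\delta)-(6r+2\delta)>\delta,
$$
contrary to the hypothesis. On the other hand, since $\mathcal U$ is a $\delta$-network, every point of $\Gamma\cap B(x,r)$ is within $\delta$ of the union of some central component. So there is exactly one central component, and by (4) its chain satisfies (c). ∎

## 4. Two lemmas on three points

Given $p,q\in\mathbb H$, write $p^{-1}q=(W,T)$ and choose a unit complex number $v$ with $W=|W|v$. Then $\gamma_{pq}(s)=p\cdot(sv,0)$ parametrizes a horizontal line.

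**Lemma 5.** *Let $p,q,y\in\mathbb H$ with $\|p\|\le4$. Suppose that $a=d(p,y)$ and $b=d(y,q)$ lie in $[1,5]$, and that $a+b\le d(p,q)+e$. Then $|y-\gamma_{pq}(a)|\lesssim\sqrt e$.*

*Proof.* By (F1) we may assume $p=0$. The left side is bounded, so we may also assume that $e$ is smaller than a suitable absolute constant. Write $y=(w,t)$ and $y^{-1}q=(w',t')$, so that $W=w+w'$. The numbers
$$
\xi_1=\frac{\zeta(w,t)}{a^2},\qquad \xi_2=\frac{\zeta(w',t')}{b^2},\qquad \xi_3=\frac{\bar ww'}{ab}
$$
lie in the closed unit disc. By (1), $\zeta(q)=a^2\xi_1+b^2\xi_2+2ab\,\xi_3$. Choose $u$ with $|u|=1$ and $u\zeta(q)=\|q\|^2$. Then
$$
a^2(1-\operatorname{Re}u\xi_1)+b^2(1-\operatorname{Re}u\xi_2)+2ab(1-\operatorname{Re}u\xi_3)=(a+b)^2-\|q\|^2\le20e.
$$
All three terms are nonnegative, so $\operatorname{Re}u\xi_k\ge1-20e$ for each $k$. In particular,
$$
1\ge |w|/a\ge|\xi_3|\ge1-20e,\qquad\text{and so}\qquad \operatorname{Re}\xi_1=|w|^2/a^2\ge1-40e.
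$$
In the unit disc, $|\xi-1|^2\le2(1-\operatorname{Re}\xi)$. Thus $u\xi_1$, $u\xi_3$ and $\xi_1$ all equal $1+O(\sqrt e)$, and hence so does $\xi_3$. It follows that
$$
t=a^2\operatorname{Im}\xi_1=O(\sqrt e),\qquad \bar wW=|w|^2+ab\,\xi_3=a^2+ab+O(\sqrt e).
$$
By the second relation, the angle between $w$ and $v$ is $O(\sqrt e)$. Since $|w|=a+O(e)$, we conclude that $|(w,t)-(av,0)|\lesssim\sqrt e$. ∎

The second lemma is purely Euclidean.

**Lemma 6.** *Let $L,L'$ be straight lines in $\mathbb R^3$, and let $|y-y_1|\le K|y_2-y_1|$. Suppose that $y,y_1,y_2$ are within Euclidean distance $h$ of $L'$, and that $y_1,y_2$ are within Euclidean distance $h$ of $L$. Then $\operatorname{dist}_E(y,L)\le(8K+3)h$.*

*Proof.* If $|y_2-y_1|\le4h$, then $\operatorname{dist}_E(y,L)\le4Kh+h$.

Otherwise, let $y',y_1',y_2'$ be the orthogonal projections of the three points onto $L'$. Then $|y_2'-y_1'|\ge\frac12|y_2-y_1|$, so $y'=(1-s)y_1'+sy_2'$ with $|s|\le2K$. Both $y_1'$ and $y_2'$ are within $2h$ of $L$. Hence $y'$ is within $(1+4K)\,2h$ of $L$, and $|y-y'|\le h$. ∎

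## 5. From one scale to the next

Lemmas 4 and 5 place the middle of the chain within $O(\sqrt e)$ of a horizontal line. The other points of $\Gamma$ are then controlled by flatness at the scale of the steps of the chain.

**Proposition 7.** *Let $0<\lambda\le\frac1{10}$, $0<r\le\frac1{10}\operatorname{diam}\Gamma$ and $\delta=\lambda r/10$. Let $e(\cdot)$ be the excess at scale $r$ of a $\delta$-network. Let $X'\subset\Gamma$ be a finite set such that every point of $\Gamma$ is within $\lambda r/2$ of $X'$. Then for every $x\in\Gamma$,*
$$
\alpha(x,r)^2\le C_0\Big(\frac{e(x)}{\lambda^2r}+\lambda^2\sum_{x'\in X'\cap B(x,2r)}\alpha(x',\lambda r)^2\Big), \tag{5}
$$
*where $C_0$ is an absolute constant, independent of $\lambda$.*

*Proof.* Translate and dilate so that $x=0$ and $r=1$, and write $e=e(x)$. Let $c\in(0,1)$ be a small absolute constant, chosen below. If $e>c\delta^2$, then (5) follows from $\alpha^2\le2$. So assume $e\le c\delta^2$.

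Take the chain $p=p_0,\dots,p_m=q$ of Lemma 4, and put $\gamma=\gamma_{pq}$ and $L=\gamma(\mathbb R)$. Let $y\in\Gamma\cap B(0,1)$. We estimate $\operatorname{dist}_E(y,L)$.

Choose $i$ with $d(y,p_i)\le3\delta$. Let $j>i$ be the first index with $d(p_i,p_j)\ge\delta$; it exists because $d(p_i,q)>1$. Then $d(p_i,p_j)\le2\delta$, so
$$
p_i,p_j\in B(y,5\delta)\subset B(0,\tfrac32).
$$
By (a), $\|p\|\le4$ and the distances from $p_i,p_j$ to $p,q$ lie in $[1,5]$. Put $a_k=d(p,p_k)$. By (b) and the triangle inequality,
$$
a_i+d(p_i,p_j)+d(p_j,q)\le d(p,q)+e\le a_j+d(p_j,q)+e. \tag{6}
$$
The first inequality shows that Lemma 5 applies to both $p_i$ and $p_j$:
$$
|p_i-\gamma(a_i)|+|p_j-\gamma(a_j)|\lesssim\sqrt e. \tag{7}
$$
Comparing the two ends of (6) gives $a_j-a_i\ge\delta-e$. The $\mathbb C$-coordinate of $\gamma$ moves at unit speed. So, if $c$ is small enough,
$$
|p_j-p_i|\ge\delta-e-O(\sqrt e)\ge\delta/2.
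$$
By (F1), $|y-p_i|\lesssim\delta$. Thus $|y-p_i|\le K|p_j-p_i|$ with $K$ absolute.

Now choose $x'\in X'$ with $d(x',y)\le\lambda/2$. Then $x'\in B(0,2)$. Since $5\delta=\lambda/2$, the points $y,p_i,p_j$ all lie in $\Gamma\cap B(x',\lambda)$. By (F1), the affine map $g\mapsto x'\cdot D_\lambda g$ is $5\lambda$-Lipschitz in the Euclidean metric. So these three points are within Euclidean distance $5\lambda\,\alpha(x',\lambda)$ of a straight line $L'$.

By (7) and Lemma 6, applied with $y_1=p_i$ and $y_2=p_j$,
$$
\operatorname{dist}_E(y,L)\lesssim\sqrt e+\lambda\,\alpha(x',\lambda).
$$
The line $L$ is horizontal and does not depend on $y$. Squaring and taking the supremum over $y$ gives (5). ∎

## 6. Proof of Theorem 2

Both sides of the inequality scale in the same way under dilation, so assume $\operatorname{diam}\Gamma=10$. Put $H=\mathcal H^1(\Gamma)$. By (F3), $H\ge5$. Fix the absolute constant
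$$
\lambda=\min\Big\{\frac1{10},\frac1{2C_0M}\Big\},
$$
and put $r_n=\lambda^n$. For $n\ge0$, let $X_n$ be a maximal subset of $\Gamma$ with mutual distances greater than $r_n/2$. Every point of $\Gamma$ is within $r_n/2$ of $X_n$. Define
$$
S_n=r_n\sum_{x\in X_n}\alpha(x,r_n)^2.
$$
The balls $B(x,r_n/4)$ with $x\in X_n$ are disjoint, so (F3) gives $r_n\,\#X_n\le4H$. Thus $S_n\le8H$ for every $n$.

**The excesses are summable.** For each $n\ge0$, choose an $r_{n+2}$-network of cost at most $F(r_{n+2})+2^{-n}$. It is also a $(\lambda r_n/10)$-network. Let $e_n(x)$ be its excess at scale $r_n$, and put $E_n=\sum_{x\in X_n}e_n(x)$.

By (F2), a greedy colouring splits $X_n$ into $M$ classes, each with mutual distances greater than $7r_n$. Apply Lemma 3 to each class. Since $7r_n\le r_{n-1}$, we get
$$
E_n\le M\big(F(r_{n+2})-F(r_{n-1})+2^{-n}\big).
$$
The differences telescope, so (2) gives
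$$
\sum_{n\ge0}E_n\le M(3H+2)\lesssim H.
$$

**The numbers $S_n$ are summable.** Apply (5) with $r=r_n$ and $X'=X_{n+1}$, multiply by $r_n$, and sum over $x\in X_n$. By (F2), each $x'\in X_{n+1}$ occurs at most $M$ times. Hence
$$
S_n\le C_0\lambda^{-2}E_n+C_0M\lambda\,S_{n+1}\le C_0\lambda^{-2}E_n+\tfrac12S_{n+1}.
$$
Summing over $0\le n\le N$ and rearranging gives
$$
\sum_{n=0}^NS_n\le2C_0\lambda^{-2}\sum_{n\ge0}E_n+S_{N+1}\lesssim H.
$$
Therefore $\sum_{n\ge0}S_n\lesssim H$.

**From the sum to the integral.** Let $r_{n+1}/4<s\le r_n/4$. If $B(y,s)$ meets $\Gamma$, then $B(y,s)\subset B(x,r_n)$ for some $x\in X_n$. The rescaling maps of these two balls differ by a bounded translation and a bounded dilation, so (F1) gives $\alpha(y,s)\lesssim\alpha(x,r_n)$. If $B(y,s)$ misses $\Gamma$, then $\alpha(y,s)=0$. Consequently,
$$
\int_{r_{n+1}/4}^{r_n/4}\int_{\mathbb H}\alpha(y,s)^2\,d\mathcal H^4(y)\,\frac{ds}{s^4}
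\lesssim r_n^{-3}\sum_{x\in X_n}\alpha(x,r_n)^2\,\mathcal H^4(B(x,r_n))\lesssim S_n.
$$
So the scales $s\le1/4$ contribute $O(H)$ to the integral.

Finally, let $s>1/4$. The rescaled copy of $\Gamma\cap B(y,s)$ has diameter at most $10/s$. Taking a horizontal line through one of its points and using (F1), we get $\alpha(y,s)\lesssim1/s$. Moreover, $\alpha(\cdot,s)$ vanishes outside a ball of radius $s+10\le41s$. These scales therefore contribute at most a constant times
$$
\int_{1/4}^\infty s^{-2}\,ds=4\le H.
$$
This proves Theorem 2, and with it Theorem 1. ∎
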